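\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
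\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\jf}{\mathsf{f}}
\newcommand{\jm}{\mathsf{m}}
\newcommand{\jc}{\mathsf{c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Energy growth under arbitrarily small CFL numbers]
{Energy growth in polynomial time under arbitrarily small CFL numbers for the midpoint rule applied to the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symplectic method applied to an analytic Hamiltonian ODE nearly conserves the energy for exponentially long times. For Hamiltonian PDEs discretised with a fixed CFL number $\mu=h/\delta x^2$, backward error analysis only reaches times of the form $h^{-c/\mu}$. We show that such a limitation is real. We consider the midpoint rule with finite differences, applied to a fixed nonlinear Schr\"odinger equation with a potential on a large interval. For almost every small $\mu$ we construct numerical solutions which start near a small ground state and whose energy grows to order $h^{-1/5}$ in a time of the form $h^{-C/\mu}$. This time is determined up to a constant factor. We deduce that, for smooth potentials as well, no CFL condition ensures energy conservation on a prescribed super-polynomial time scale.
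\end{abstract}

\maketitle

\section{Introduction}

In this work we ask for how long the midpoint rule can conserve the energy of the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{eq:NLSE}
\partial_t u=-i\Delta u+iV(x)u+i\lambda\chi(x)|u|^{2r}u,\qquad x\in\R,
\end{equation}
when the CFL number $\mu=h/\delta x^2$ is small but fixed. Here $h$ is the time step, $\delta x$ the width of a finite difference mesh, $\lambda\in\{\pm1\}$, and $V$ is a real, compactly supported potential. The main case is $\chi\equiv1$ with an integer $r\geq3$. The cubic equation is included when $\chi$ has compact support. Equation \eqref{eq:NLSE} is Hamiltonian, and it conserves the $L^2$ norm and the energy
\[
\int_\R|\nabla u|^2+V|u|^2+\frac{\lambda}{r+1}\chi|u|^{2r+2}\,\dd x .
\]

For analytic Hamiltonian ODEs, a symplectic method nearly conserves the energy up to times $e^{c/h}$, as long as the numerical solution stays in a compact set (Benettin \& Giorgilli \cite{BG}, see also \cite[Chapter IX]{HLW}). Whether this extends to PDEs, uniformly in the spatial discretisation, is a basic question of geometric integration. Faou \& Gr\'ebert \cite{FG11} built modified energies of order $N$ for splitting methods under a condition $\mu\lesssim1/N$, and Bambusi et al.\ \cite{BFG} deduced the stability of numerical ground states over the corresponding times. Recently Faou, Maierhofer \& Schratz \cite{FMS} treated the midpoint rule for \eqref{eq:NLSE} with $V=0$ and $\chi\equiv1$. They proved that small $H^1$ data stay small up to times $h^{-N}$ under a condition $\mu\lesssim1/(rN)$, uniformly in the mesh and in the size of the computational interval. Polynomial times also appear in \cite{CHL,GL,G17,Faou}. Exponential estimates are known for schemes whose high frequencies are modified \cite{FG11}, or under the assumption that the numerical solution remains Gevrey regular \cite{WO}.

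For a standard scheme at a fixed CFL number these results stop at a time $h^{-c/\mu}$. The negative results that we know of do not explain this. They concern instabilities at large CFL numbers \cite{WH}, experiments at resonant step sizes \cite{FG09}, or the accuracy of the embedding of a single step \cite{WO}. They leave open whether a small enough CFL number restores exponentially long conservation.

We show that it does not. For an explicit class of potentials $V\in C^{2p-2}$, with $p\geq1$ arbitrary, there are numerical solutions whose discrete $H^1$ norm and energy $H$ satisfy
\begin{equation}\label{eq:intro}
\|u^0\|_{H^1}\leq C\epsilon,\qquad H(u^N)\geq c\,h^{-1/5},\qquad Nh\asymp h^{-(d+2\lceil d/r\rceil+2p-1/2)},
\end{equation}
where $\epsilon$ is small and fixed, and $d=\lfloor\pi/\arctan(2\mu)\rfloor\sim\pi/(2\mu)$. No tuning of the step size is involved. For odd $r$ the result holds for every transcendental $\mu\leq r^{-3}$, and in the cubic case for every transcendental $\mu>0$. The space-discrete equation conserves $H$ exactly, so the growth is caused by the time integrator alone.

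The mechanism is as follows. The discrete Schr\"odinger operator has a ground state, and also a spurious bound state just above its spectral band. In continuous time all the harmonics generated by these two modes miss the band. This is the situation in which Maeda \cite{M17} constructed stable quasi-periodic solutions. In discrete time, frequencies only matter modulo $2\pi/h$, and the harmonic of order $-d$ falls back into the band, however small $\mu$ is. It radiates, and the radiation feeds the spurious mode. This is a nonlinear Fermi golden rule in the sense of Sigal \cite{Sigal} and Soffer \& Weinstein \cite{SW}, and an analogue of the heating of periodically driven systems \cite{ADHH}.

Our approximate solutions combine modulated Fourier expansions \cite[Chapter XIII]{HLW} with the refined profiles of Cuccagna \& Maeda \cite{CM}. The linear estimates follow \cite{Kato,SK,PS,CT}. Related results on a fixed lattice are \cite{M19} in continuous time and \cite{M22} for quantum walks. Two further difficulties arise here. All estimates have to be followed as $\delta x\to0$. Moreover the golden rule coefficient, whose non-vanishing is usually assumed, appears at an arbitrarily high order of perturbation theory, and we have to prove that it is not zero. We do this by viewing it as a rational function of the CFL number.

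The proof needs a potential, and an interval whose length is a negative power of $h$. It makes no claim about $V=0$, about intervals of fixed length, or about the cases $r\leq2$ with $\chi\equiv1$.

The paper is organised as follows. Section~\ref{sec:setting} introduces the scheme and the assumptions, and Section~\ref{sec:linear} contains the linear estimates. In Section~\ref{sec:profile} we show that the midpoint rule acts as a rotation on a family of two-mode profiles, up to a resonant defect which we compute (Propositions~\ref{prop:profile} and \ref{prop:FGR}). The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:growth}. In Section~\ref{sec:smooth} we apply it to $C^\infty$ potentials, see Theorem~\ref{thm:smooth}.

\section{Problem setting and notation}\label{sec:setting}

\subsection{The discrete NLSE}
We write $\delta$ for $\delta x$, and $x_\ell=\ell\delta$. Set
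\[
(Au)_\ell=\frac{2u_\ell-u_{\ell+1}-u_{\ell-1}}{\delta^2},\qquad L=A+V,\qquad f(u)_\ell=\lambda\chi(x_\ell)|u_\ell|^{2r}u_\ell,
\]
where functions of $x$ are sampled on the grid. The discrete NLSE is $\dot u=iLu+if(u)$ for $|\ell|\leq K$, with $u_{\pm(K+1)}=0$. We take $K=\infty$ until the last step of the proof of Theorem~\ref{thm:main}. \emph{All sequences are even in $\ell$.} With $\langle u,v\rangle=\delta\sum_\ell u_\ell\bar v_\ell$, the energy is
\[
H(u)=\langle Lu,u\rangle+\tfrac1{r+1}\langle f(u),u\rangle .
\]
We make three assumptions.
\begin{itemize}
\item[(H1)] Either $\chi\equiv1$ and $r\geq3$, or $\chi\in C_c^\infty(\R)$ is real and even, $\chi(0)=1$ and $r\geq1$.
\item[(H2)] $V$ is real, even, supported in $[-1,1]$ and smooth on $[0,\infty)$. Its first non-zero derivative of odd order at $0^+$ has order $2p-1$, where $p\geq1$.
\item[(H3)] On even functions, each of the operators $-\Delta+V$ and $-\Delta-V$ has exactly one negative eigenvalue and no non-zero bounded solution at energy zero.
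\end{itemize}

\begin{remark}\label{rem:example}
Let $V_0\neq0$ be continuous, even and supported in $[-1,1]$, with $\int V_0=0$. Then $V=aV_0$ satisfies (H3) for small $a\neq0$, cf.\ \cite{Simon}. Indeed, the solution of $y''=\pm aV_0y$ with $y(0)=1$, $y'(0)=0$ is positive on $[0,1]$, and
\[
y'(1)=-a^2\int_0^1\Big(\int_0^xV_0\Big)^2\dd x+O(a^3)<0 .
\]
It is therefore unbounded and has exactly one positive zero, and Sturm's oscillation theorem applies. In particular (H2) and (H3) are compatible for every $p$.
\end{remark}

\subsection{Midpoint rule}
With $h=\mu\delta^2$, the scheme reads
\begin{equation}\label{eq:midpoint}
u^{n+1}-u^n=ih\big(Lv^n+f(v^n)\big),\qquad v^n=\tfrac12(u^n+u^{n+1}).
\end{equation}
To fix the solution of this implicit equation, we replace $|v|^{2r}$ by $\min(|v|,1)^{2r}$ in $f$. Then $f$ is globally Lipschitz, so \eqref{eq:midpoint} has a unique solution for small $h$, and it conserves the $L^2$ norm. The solutions that we construct satisfy $|v_\ell^n|<1$, so they solve the unmodified scheme. The linear part of the step is the unitary operator
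\[
R=(1+\tfrac{ih}2L)M,\qquad M=(1-\tfrac{ih}2L)^{-1}.
\]

At the top $4\delta^{-2}$ of the spectrum of $A$, the phase of one step is $\omega=2\arctan(2\mu)$. We define
\begin{equation}\label{eq:dml}
\zeta=e^{i\omega}=\frac{1+2i\mu}{1-2i\mu},\qquad d=\Big\lfloor\frac{2\pi}\omega\Big\rfloor\geq2,\qquad m=\Big\lceil\frac dr\Big\rceil,\qquad l=rm-d\in[0,r).
\end{equation}

\begin{definition}\label{def:adm}
The CFL number $\mu>0$ is \emph{admissible} if it is transcendental and one of the following holds: (a) $r=1$; (b) $r\geq3$ is odd and $\mu\leq r^{-3}$; (c) $r\geq4$ is even, $\mu\leq r^{-3}$ and $d$ is odd.
\end{definition}

We fix an admissible $\mu$, so that $\zeta$ is transcendental. A sequence $u^n=\zeta^{jn}u^0$ satisfies $u^{n+1}-u^n=ih\tau_jv^n$, where
\begin{equation}\label{eq:tj}
\tau_j=\frac2h\tan\frac{j\omega}2=\frac4{\delta^2}t_j,\qquad t_j=\frac{(1-\zeta^j)(1+\zeta)}{(1+\zeta^j)(1-\zeta)} .
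\end{equation}
We have $t_j\notin\{0,1\}$ for $j\neq0,1$. We call $j$ \emph{resonant} if $0<t_j<1$, that is, if $j\omega\in(0,\omega)$ modulo $2\pi$. The integers $-d$ and $d+1$ are resonant, and no integer strictly between them is.

\subsection{Functional setting}
Throughout, $\delta$ is small, and $\lesssim$ and $O(\cdot)$ hide constants which depend only on $V,\chi,r,\mu$. The $L^q$ norms of sequences carry the weight $\delta$, and $\|\cdot\|$ is the $L^2$ norm, so that $\|u\|_{L^\infty}\leq\delta^{-1/2}\|u\|$. We set
\[
\|u\|_{H^1}^2=\langle(1+A)u,u\rangle,\qquad(u,v)=\Re\langle u,v\rangle,\qquad\hat g(\kappa)=\delta\sum_\ell g_\ell\cos\kappa\ell .
\]
Let $\be=\delta^{-1}\mathbf 1_{\{0\}}$, so that $\langle u,\be\rangle=u_0$. Let $(\sigma u)_\ell=(-1)^\ell u_\ell$, so that
\begin{equation}\label{eq:stagger}
\sigma L\sigma=4\delta^{-2}-(A-V).
\end{equation}
Local decay is measured in the Hilbert norm
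\[
\|w\|_Y^2=|w_0|^2+\|\langle x\rangle^{-2}w\|^2 .
\]
The dual norm satisfies $\|\be\|_{Y^*}\leq1$ and $\|F\|_{Y^*}\leq\|\langle x\rangle^2F\|$. For sequences in time we write $\|w\|_{\ell^qX}=(h\sum_{0\leq n<N}\|w^n\|_X^q)^{1/q}$.

Fix $c_0>0$ such that the two eigenvalues in (H3) are less than $-4c_0^2$. For exponentially decaying sequences define
\[
|g|_k=\|e^{c_0|x|}A^kg\|_{L^1},\qquad\|g\|_\Bc=|g|_{p+1},
\]
and let $\nabla$ be the forward difference quotient.

\begin{lemma}\label{lem:algebra}
Let $1\leq k\leq p+1$. Then $e^{c_0|x|}\nabla^ag$ is $O(|g|_k)$ in $L^1$ for $a\leq2k$, and in $L^\infty$ for $a<2k$. Moreover
\[
|g|_{k-1}\lesssim|g|_k\lesssim h^{-1}|g|_{k-1},\qquad|gg'|_k\lesssim|g|_k|g'|_k .
\]
Multiplication by $\chi$ is bounded for $|\cdot|_0,\dots,|\cdot|_{p+1}$, and multiplication by $V$ is bounded for $|\cdot|_0,\dots,|\cdot|_p$.
\end{lemma}
\begin{proof}
Write $\nabla^ag$ as a sum of $\nabla^{a+1}g$ from $\pm\infty$ and use Fubini's theorem. The remaining claims follow from the Leibniz rule, the boundedness of $hA$, and the fact that $V^{(2p)}$ is a finite measure, which gives $|V|_p\lesssim1$.
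\end{proof}

\section{Linear estimates for the midpoint rule}\label{sec:linear}

We need smoothing and dispersive estimates for $R$ with explicit dependence on $\delta$. They rest on the following description of $L$.

\begin{lemma}\label{lem:spectrum}
\begin{enumerate}
\item[(i)] The spectrum of $L$ consists of the band $[0,4\delta^{-2}]$ and two simple eigenvalues $E_1$, $E_2$. As $\delta\to0$, $E_1$ and $4\delta^{-2}-E_2$ tend to the negative eigenvalues of $-\Delta+V$ and $-\Delta-V$. There are real normalised eigenfunctions $\phi_1,\phi_2$ of size $O(e^{-2c_0|x|})$, whose values at $0$ have positive limits.
\item[(ii)] Let $\Pi$ be the orthogonal projection onto $\{\phi_1,\phi_2\}^\perp$. Then $\|(\tau-L)^{-1}\Pi\|_{Y^*\to Y}\lesssim1$ for all $\tau\notin\R$.
\item[(iii)] Let $\Gc(\theta)=(\frac2h\tan\frac\theta2-i0-L)^{-1}\Pi\be$. Fix $\theta_*\in(0,\omega)$ and let $\kappa_*\in(0,\pi)$ satisfy $\tan(\theta_*/2)=\mu(1-\cos\kappa_*)$. Then, with constants depending on $\theta_*$,
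\[
\|\Gc(\theta_*)\|_Y\lesssim\delta,\qquad\Gc(\theta_*)_0=\frac{i\delta}{2\sin\kappa_*}+O(\delta^2),\qquad\|\Gc(\theta)-\Gc(\theta_*)\|_Y\lesssim|e^{i\theta}-e^{i\theta_*}| .
\]
\item[(iv)] $\|R^n\Pi\|_{L^1\to L^\infty}\lesssim\delta^{-1}|\log\delta|\,\langle n\rangle^{-1/3}$ for $n\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda(\kappa)=\delta^{-2}(2-2\cos\kappa)$. Let $\jf_\ell=e^{i\kappa|\ell|}\jm_{|\ell|}$ be the Jost solution: $L\jf=\Lambda\jf$ at all sites $\ell\neq0$, and $\jm_\ell=1$ for $x_\ell\geq1$. It satisfies the Volterra equation
\[
\jm_\ell=1+\delta\sum_{\ell'>\ell}k_{\ell'-\ell}V(x_{\ell'})\jm_{\ell'},\qquad k_q=\delta e^{i\kappa}\sum_{0\leq q'<q}e^{2i\kappa q'} .
\]
For $q\delta\leq1$ we have $|k_q|\leq1$ if $\Im\kappa\geq0$. For real $\kappa$ we also have $|k_q|\leq\delta/|\sin\kappa|$ and $|\partial_\kappa k_q|\lesssim(\delta+|\sin\kappa|)^{-1}$. By Gronwall's lemma, $\jm$ is bounded for $\Im\kappa\geq0$, and for real $\kappa$
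\begin{equation}\label{eq:m}
|\jm_\ell-1|\lesssim\frac\delta{\delta+|\sin\kappa|},\qquad|\partial_\kappa\jm_\ell|\lesssim\frac1{\delta+|\sin\kappa|}.
\end{equation}
We have $(L-\Lambda)\jf=D\be$ for a scalar $D(\kappa)$. Summation by parts against $\cos\kappa\ell$ gives
\[
D(\kappa)=-2i\delta^{-1}\sin\kappa+\delta\sum_\ell V(x_\ell)\cos(\kappa\ell)\jf_\ell .
\]
The last sum is bounded for $\Im\kappa\geq0$, so the zeros of $D$ in this half-plane lie within $O(\delta)$ of $0$ or $\pi$, modulo $2\pi$. The Volterra sums converge to integrals, so $D(\delta k)$ converges locally uniformly in $k\in\C$ to the even Jost function of $-\Delta+V$. By \eqref{eq:stagger}, $-D(\pi+\delta k)$ converges to that of $-\Delta-V$. By (H3), each limit has exactly one zero in the closed upper half-plane, and this zero is simple and not real. The eigenvalues of $L$ correspond to the zeros of $D$ with $\Im\kappa>0$, with eigenfunction $\jf$. Hurwitz's theorem now gives (i), since an even eigenfunction of $-\Delta\pm V$ cannot vanish at $0$. We also obtain, for real $\kappa$,
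\begin{equation}\label{eq:D}
|D|\gtrsim1+\delta^{-1}|\sin\kappa|,\qquad|\partial_\kappa D|\lesssim\delta^{-1}.
\end{equation}

Let $\jc$ be the even solution of $L\jc=\Lambda\jc$ with $\jc_0=1$. For real $\kappa$, the Volterra equation started at $0$ gives $|\jc_\ell|\lesssim\langle x_\ell\rangle$, and the Wronskian gives $\jc=\delta(\bar D\jf-D\bar\jf)/(4i\sin\kappa)$. On even sequences, $(L-\Lambda)^{-1}$ has the symmetric kernel $\jc_\ell\jf_{\ell'}/D$, where $|\ell|\leq|\ell'|$. The kernel of $(L-\Lambda)^{-1}\Pi$ is thus $O(\langle x_\ell\rangle\langle x_{\ell'}\rangle)$ for real $\kappa$. It is holomorphic in $e^{i\kappa}$ in the unit disc, so the maximum principle extends the bound to $\Im\kappa>0$. This proves (ii).

For $\theta$ near $\theta_*$ we have
\[
\Gc(\theta)=-\overline{\jf/D}-\sum_{k=1,2}\frac{\phi_k(0)\phi_k}{\Lambda-E_k},\qquad\Lambda(\kappa)=\frac2h\tan\frac\theta2 .
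\]
The sum is $O(h)$ together with its derivative in $\kappa$. By \eqref{eq:m} and \eqref{eq:D}, $\jf_\ell/D=O(\delta)$ and $\partial_\kappa(\jf_\ell/D)=O(\langle x_\ell\rangle)$. This proves (iii) near $\theta_*$, and for the other $\theta$ we use (ii).

By Stone's formula, the kernel of $R^n\Pi$ is
\[
\frac1{4\pi\delta}\int_{-\pi}^\pi e^{in\theta(\kappa)}\Big(\bar\jf_\ell-\frac{\bar D}D\jf_\ell\Big)\jf_{\ell'}\,\dd\kappa,\qquad\theta(\kappa)=2\arctan(\mu(1-\cos\kappa)).
\]
The factors $\jm_\ell$, $\jm_{\ell'}$ and $\bar D/D$ are bounded and have total variation $O(|\log\delta|)$. The function $\theta''$ is a positive multiple of $c-\mu^2(1-c)^2(2+c)$, with $c=\cos\kappa$. This polynomial has a positive derivative on $[-1,1]$ and vanishes at a point of $(0,1)$. Hence $|\theta''|+|\theta'''|>0$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} bounds an integral whose phase has a second or third derivative of size $n$ by $n^{-1/3}$ times the supremum plus the variation of the amplitude. This gives (iv).
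\end{proof}

\begin{proposition}\label{prop:linear}
Let $\eta^0=0$, $w^n=\frac12(\eta^n+\eta^{n+1})$ and
\[
\frac{\eta^{n+1}-\eta^n}h=iLw^n+i\Pi(F_1^n+F_2^n),\qquad0\leq n<N .
\]
Then, uniformly in $N$,
\begin{equation}\label{eq:smoothing}
\|w\|_{\ell^2Y}+\delta^{1/6}|\log\delta|^{-1/2}\|w\|_{\ell^6L^\infty}\lesssim\|F_1\|_{\ell^2Y^*}+\|F_2\|_{\ell^1L^2}.
\end{equation}
Suppose that $F_2=0$ and $F_1^n=\gamma^n\be$, and extend $\gamma^n$ by zero to $n\in\Z$. Then for fixed $\theta_*\in(0,\omega)$,
\begin{equation}\label{eq:mono}
\|w-\gamma\,\Gc(\theta_*)\|_{\ell^2Y}^2\lesssim h\sum_{n\in\Z}|\gamma^{n+1}-e^{i\theta_*}\gamma^n|^2 .
\end{equation}
\end{proposition}
\begin{proof}
First let $F_2=0$, and extend $F_1$ by zero. For $|s|<1$,
\[
\sum_nw^ns^n=(\tau-L)^{-1}\Pi\sum_nF_1^ns^n,\qquad\tau=\frac2{ih}\frac{1-s}{1+s}.
\]
Here $\Im\tau<0$, and $\tau=\frac2h\tan\frac\theta2$ when $s=e^{-i\theta}$. Plancherel's theorem and Lemma~\ref{lem:spectrum}(ii) and (iii) give the $\ell^2Y$ bound in \eqref{eq:smoothing}, and \eqref{eq:mono}.

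We have $\|\eta^N\|^2=2h\sum_n(iF_1^n,w^n)$ and $\eta^n=ih\sum_{n'<n}R^{n-1-n'}M\Pi F_1^{n'}$. Since $M^*R=M$, we get the first of the following estimates, and the second by duality:
\begin{equation}\label{eq:kato}
\Big\|h\sum_nR^{-n}M\Pi F^n\Big\|\lesssim\|F\|_{\ell^2Y^*},\qquad\|MR^n\Pi g\|_{\ell^2Y}\lesssim\|g\| .
\end{equation}
Convolution with $\langle n\rangle^{-1/3}$ maps $\ell^{6/5}(\Z)$ to $\ell^6(\Z)$. So Lemma~\ref{lem:spectrum}(iv) and the $TT^*$ argument give
\begin{equation}\label{eq:strichartz}
\|R^n\Pi g\|_{\ell^6L^\infty}^6\lesssim h\delta^{-3}|\log\delta|^3\|g\|^6\lesssim\delta^{-1}|\log\delta|^3\|g\|^6 .
\end{equation}
The Christ--Kiselev lemma \cite{CK} states that an operator from $\ell^2X$ to $\ell^6X'$ remains bounded, up to an absolute factor, when its kernel is restricted to $n'<n$. We apply it to the composition of \eqref{eq:strichartz} with the first estimate in \eqref{eq:kato}. This gives the $\ell^6L^\infty$ bound for $\eta$, hence for $w$.

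The contribution of $F_2$ follows from \eqref{eq:kato}, \eqref{eq:strichartz} and Minkowski's inequality. Here we use $w^n=M\eta^n+\frac{ih}2M\Pi F_2^n$ and $\|\cdot\|_Y\lesssim\delta^{-1/2}\|\cdot\|$.
\end{proof}

\section{The midpoint rule as a rotation of two modes}\label{sec:profile}

We now build a family of approximate solutions parametrised by the amplitudes $z=(z_1,z_2)\in\C^2$ of the two bound states. A monomial $z_1^a\bar z_1^{a'}z_2^b\bar z_2^{b'}$ has \emph{harmonic} $j$ if $b-b'=j$ and $a-a'=1-j$. Given a radius $R_0$, let $\Pc(X)$ be the space of power series in $(z,\bar z)$ with coefficients in $X$, normed by $\sum\|\text{coefficient}\|_XR_0^{\text{degree}}$. A bound in $\Pc(X)$ controls all derivatives on $|z|\leq R_0/2$. We fix
\[
J=2d+6(m+p)+4 .
\]

\begin{proposition}\label{prop:profile}
There is $R_0>0$, independent of $\delta$, such that the following holds. There are real power series $\Theta_1,\Theta_2$ in $(|z_1|^2,|z_2|^2)$, and series $\Phi=\sum_{|j|\leq J}\Phi_j$, $\Psi=\sum_{|j|\leq J}\Psi_j$ and $\Rc$, such that with $\Tc^sz=(e^{is\Theta_1}z_1,e^{is\Theta_2}z_2)$ and $\tilde z=\Tc^{1/2}z$,
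\begin{equation}\label{eq:profile}
\frac{\Phi(\Tc z)+\Phi(z)}2=\Psi(\tilde z),\qquad\frac{\Phi(\Tc z)-\Phi(z)}h=i\big(L\Psi+f(\Psi)-\Rc\big)(\tilde z).
\end{equation}
The defect has the form $\Rc=\sum_j\gamma_j\Pi\be+\Rc^\flat$, where the sum runs over the resonant $|j|\leq J$ and the $\gamma_j$ are scalar. Moreover:
\begin{enumerate}
\item[(a)] $\Phi_j$, $\Psi_j$ and $\gamma_j$ have real coefficients, and their monomials have harmonic $j$ and degree $\equiv1\pmod{2r}$.
\item[(b)] $\sigma^j\Phi_j$ and $\sigma^j\Psi_j$ are $O(1)$ in $\Pc(\Bc)$, and the linear part of $\Phi$ is $z_1\phi_1+z_2\phi_2$.
\item[(c)] $\Theta_1$ and $\Theta_2-\omega$ are $O(h)$, and $\gamma_j$ is $O(h^{m+p})$, in $\Pc(\C)$.
\item[(d)] $e^{c_0|x|}\Rc^\flat$ is $O(1)$ in $\Pc(L^\infty)$ and contains only harmonics $J<|j|\leq(2r+1)J$.
\end{enumerate}
\end{proposition}

If $z_2=0$ then $\Rc=0$. Thus $e^{in\Theta_1}\Phi(z_1,0)$ solves \eqref{eq:midpoint} exactly. It is the standing wave bifurcating from the lowest eigenvalue, and we call it the \emph{numerical ground state}. For $z_2\neq0$ the defect is really present.

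\begin{proposition}\label{prop:FGR}
The coefficient of $z_1^{d+1+l}\bar z_1^{\,l}\bar z_2^{\,d}$ in $\gamma_{-d}$ has modulus $\gtrsim h^{m+p}$.
\end{proposition}

\subsection{Construction of the profile}
We have $\sigma^j(\tau_j-L)\sigma^j=\Dc_j-V$. Here $\Dc_j$ is the Fourier multiplier with symbol $4\delta^{-2}a_j(\sin^2\frac\kappa2)$, where
\begin{equation}\label{eq:aj}
a_j(s)=t_j-s\quad(j\text{ even}),\qquad a_j(s)=t_j-1+s\quad(j\text{ odd}).
\end{equation}
For resonant $j$ the symbol vanishes at one point $\kappa_j\in(0,\pi)$. For the other $j\neq0,1$ it does not vanish. Put $\tilde V=\delta^2V/4$.

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}
\item[(i)] $\phi_1$ and $\sigma\phi_2$ are $O(1)$ in $\Bc$. So are, as operators on $\Bc$, the reduced resolvent $\Lc_0$ of $L$ at $E_1$ and the reduced resolvent $\Lc_1$ of $\sigma L\sigma$ at $E_2$.
\item[(ii)] For $j\neq0,1$ with $|j|\leq J$ there are real linear maps $\Lc_j:\Bc\to\Bc$ and $\Gamma_j:\Bc\to\C$ with
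\[
(\tau_j-L)\sigma^j\Lc_jG=\sigma^jG-\Gamma_j(G)\Pi\be .
\]
There is $G^\sharp=G+\tilde VG/a_j(0)+O_\Bc(\delta\|G\|_\Bc)$ with the following properties. If $j$ is not resonant, then $\Gamma_j=0$, $\Lc_jG=\Dc_j^{-1}G^\sharp$ and $\|\Lc_j\|\lesssim h$. If $j$ is resonant, then $\Gamma_j(G)=\widehat{G^\sharp}(\kappa_j)$, $\|\Gamma_j\|\lesssim h^{p+1}$ and $\|\Lc_j\|\lesssim\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The equation $A\phi_1=(E_1-V)\phi_1$ gives $|\phi_1|_{k+1}\lesssim|\phi_1|_k$ for $k\leq p$. Let $g=\Lc_0G$, so that $(E_1-A)g=G-\langle G,\phi_1\rangle\phi_1+Vg$. The spectral gap gives $\|g\|\lesssim\|G\|$, hence $|Vg|_0\lesssim\|G\|$. The kernel of $(E_1-A)^{-1}$ is $O(e^{-2c_0|x|})$, so $|g|_0\lesssim\|G\|_\Bc$. The equation then gives $|g|_{k+1}\lesssim|g|_k+\|G\|_\Bc$ for $k\leq p$. The case of $E_2$ follows by \eqref{eq:stagger}.

(ii) If $j$ is not resonant, let $\Kc=\Dc_j^{-1}$. This is $\delta^2$ times the convolution with a fixed exponentially decaying sequence. If $j$ is resonant, let
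\[
(\Kc G)_\ell=(-1)^j\delta^2\sum_{\ell'>|\ell|}\frac{\sin\kappa_j(\ell'-|\ell|)}{\sin\kappa_j}G_{\ell'} .
\]
This is the unique decaying solution of $\Dc_jg=G$ away from $\ell=0$. Pairing with $\cos\kappa_j\ell$ shows that $\Dc_j\Kc G=G-\hat G(\kappa_j)\be$. In both cases $|\Kc G|_0\lesssim\delta|G|_0$, and
\begin{equation}\label{eq:K}
\Kc G=\frac{\delta^2}{4a_j(0)}\big(G+(-1)^j\Kc AG\big).
\end{equation}
Iterating \eqref{eq:K} $k$ times, and using that $hA$ is bounded, we get $|\Kc G|_k\lesssim\delta|G|_k$ for $k\leq p+1$. So $g=\Kc(G+Vg)$ can be solved by contraction in $|\cdot|_p$. By \eqref{eq:K},
\[
\Big|g-\frac{\delta^2G}{4a_j(0)}\Big|_p\lesssim\delta h\|G\|_\Bc+\delta|g|_p,
\]
and therefore the left-hand side is $O(\delta h\|G\|_\Bc)$. Since $\|Vg'\|_\Bc\lesssim h^{-1}|g'|_p$ for any $g'$, the sequence $G^\sharp=G+Vg$ has the stated form, and $\|G^\sharp\|_\Bc\lesssim\|G\|_\Bc$.

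In the non-resonant case we set $\Lc_jG=g$. In the resonant case, $|\widehat{G^\sharp}(\kappa_j)|\lesssim h^{p+1}\|G^\sharp\|_\Bc$ by summation by parts, and we set
\[
\Lc_jG=g+\Gamma_j(G)\sum_{k=1,2}\frac{\phi_k(0)}{\tau_j-E_k}\sigma^j\phi_k .
\]
The added term turns $\be$ into $\Pi\be$. It is $O(h\|G\|_\Bc)$ in $\Bc$, because $|\tau_j-E_k|\gtrsim h^{-1}$ and $\|\sigma^j\phi_k\|_\Bc\lesssim h^{-p-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
For frequency shifts $\nu_1,\nu_2$, to be determined, put
\[
\Theta_k=2\arctan\big(\tfrac h2(E_k+\nu_k)\big),\qquad\vartheta_j=(1-j)\Theta_1+j\Theta_2,\qquad\tilde\tau_j=\tfrac2h\tan\tfrac{\vartheta_j}2 .
\]
Then $\tilde\tau_0=E_1+\nu_1$ and $\tilde\tau_1=E_2+\nu_2$. The functions $\Theta_1/h$, $(\Theta_2-\omega)/h$, $\tilde\tau_j-\tau_j$ and $1/\cos(\vartheta_j/2)$ are holomorphic and $O(1)$ for $|\nu_k|<2$. Let $f_j$ be the part of harmonic $j$ of the polynomial expression $f(\Psi)$. We will solve
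\begin{equation}\label{eq:harmonics}
(\tilde\tau_j-L)\Psi_j=f_j-\gamma_j\Pi\be,\qquad|j|\leq J,
\end{equation}
with $\gamma_j=0$ unless $j$ is resonant. A monomial of harmonic $j$ is multiplied by $e^{is\vartheta_j}$ under $\Tc^s$. So \eqref{eq:profile} will hold with $\Phi_j=\Psi_j/\cos(\vartheta_j/2)$ and $\Rc^\flat=\sum_{|j|>J}f_j$.

Write $g_j=\sigma^j\Psi_j$ and $c_k=(1+h^2E_k^2/4)^{-1/2}$. By Lemma~\ref{lem:resolvent}, \eqref{eq:harmonics} follows from the fixed point system
\begin{align*}
g_0&=c_1z_1\phi_1+\Lc_0(f_0-\nu_1g_0),&\nu_1&=\langle f_0,\phi_1\rangle/(c_1z_1),\\
g_1&=c_2z_2\sigma\phi_2+\Lc_1(\sigma f_1-\nu_2g_1),&\nu_2&=\langle f_1,\phi_2\rangle/(c_2z_2),\\
g_j&=\Lc_j\big(\sigma^jf_j-(\tilde\tau_j-\tau_j)g_j\big),&\gamma_j&=\Gamma_j\big(\sigma^jf_j-(\tilde\tau_j-\tau_j)g_j\big)\quad(j\neq0,1).
\end{align*}
The divisions make sense because $f_0/z_1$ and $f_1/z_2$ are series in $|z_1|^2,|z_2|^2$.

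Let $k(j)=\lceil\max(j-1,-j)/r\rceil$. We use the norm
\[
\sum_{|j|\leq J}h^{-\min(k(j),m-1)}\|g_j\|_{\Pc(\Bc)} .
\]
A term of $f_j$ is a product of $r+1$ factors $\Psi_{j'}$ and $r$ factors $\bar\Psi_{j'}$, and its indices satisfy $k(j)\leq1+\sum k(j')$. By Lemma~\ref{lem:algebra}, $\sigma^jf_j$ therefore carries a factor $h^{\min(k(j)-1,m-1)}$ for $j\neq0,1$. If $j$ is not resonant, $\Lc_j$ supplies one more factor $h$. If $j$ is resonant, then $k(j)\geq m$ and no gain is needed.

Consider the ball of radius $R_0^2$ around the linear part. On it, the terms containing $f_j$ or $\nu_1g_0,\nu_2g_1$ have size $O(R_0^{2r+1})$ and Lipschitz constant $O(R_0^{2r})$. The terms $\Lc_j((\tilde\tau_j-\tau_j)g_j)$ have size $O(\delta R_0^2)$ and Lipschitz constant $O(\delta)$. So the system is a contraction for small $R_0$, and the iteration preserves (a). The bounds in (b)--(d) follow. In particular $\gamma_j=O(h^{p+1}h^{m-1})$.
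\end{proof}

\subsection{The resonant coefficient}
We first reduce Proposition~\ref{prop:FGR} to algebra. Let $\kappa=\kappa_{-d}$ and $s=\sin^2(\kappa/2)$, so that $a_{-d}(s)=0$. Explicitly, $s=-t_d$ for even $d$ and $s=1+t_d$ for odd $d$, and
\begin{equation}\label{eq:ajs}
a_j(s)=t_j+t_d\quad(j\equiv d\bmod2),\qquad a_j(s)=t_j-1-t_d\quad(j\not\equiv d\bmod2).
\end{equation}
We compute with numbers $G=G^0+\eps G'$, where $\eps^2=0$, and we set
\[
\mathcal E_j(G)=\frac{G^0}{a_j(0)}+\frac\eps{a_j(s)}\Big(G'+\frac{G^0}{a_j(0)}\Big).
\]
For an index $\alpha=(i,k)$ with $0\leq i<m$ and $0\leq k\leq l$, put $j(\alpha)=ri-k$. We define two series $P=\sum P_\alpha y_1^iy_2^k$ and $Q=\sum Q_\alpha y_1^iy_2^k$, modulo $y_2^{l+1}$. Their only non-zero coefficients with $i=0$ are
\[
P_{(0,0)}=Q_{(0,1)}=1-\eps/s,\qquad Q_{(0,0)}=1+\eps/s .
\]
For $i\geq1$, with $[\,\cdot\,]_\alpha$ denoting a coefficient,
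\begin{equation}\label{eq:recursion}
P_\alpha=\mathcal E_{-j(\alpha)}\big([P^{r+1}Q^r]_{(i-1,k)}\big),\qquad Q_\alpha=\mathcal E_{j(\alpha)+1}\big([Q^{r+1}P^r]_{(i-1,k)}\big).
\end{equation}
Since $1\leq j(\alpha)<d$, only non-resonant harmonics different from $0,1$ occur. Finally let
\[
\Cc_d=G'+G^0/a_{-d}(0),\qquad G=[P^{r+1}Q^r]_{(m-1,l)} .
\]
By \eqref{eq:tj}, $\Cc_d$ is a rational function of $\zeta$ with rational coefficients. For example, $\Cc_2=(2t_2^2+t_2+2)/(t_2^2(t_2+2))$ when $r=1$.

\begin{lemma}\label{lem:asymptotics}
The coefficient in Proposition~\ref{prop:FGR} equals $h^{m+p}(c\,\Cc_d+o(1))$ as $\delta\to0$, with $c\neq0$.
\end{lemma}
\begin{proof}
Call a family $g=g^{(\delta)}$, bounded in $\Bc$, \emph{regular} if $g_0$ converges and $\delta^3A^{p+2}g$ converges in $\ell^1(\Z)$ as $\delta\to0$. Then $h^{-p-1}\hat g(\kappa)$ converges as well.

By (H2), near $0$ the potential is a non-zero multiple of $|x|^{2p-1}$ plus a function with $2p+2$ bounded derivatives. Hence $\delta^3A^{p+1}V$ converges in $\ell^1$, and $\tilde V$ is regular. The limit of $\delta^3A^{p+2}\tilde V$ is a non-zero multiple of the $(2p+4)$th central difference of $|\ell|^{2p-1}$. This is a non-zero, finitely supported, even sequence of integers. Its Fourier transform is a non-zero polynomial in $s$ with integer coefficients, and $s$ is transcendental. So $h^{-p-1}\hat{\tilde V}(\kappa)$ has a non-zero limit. We define the \emph{jet} of a regular family as
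\[
\lim g_0+\eps\lim\hat g(\kappa)/\hat{\tilde V}(\kappa).
\]
Jets obey the following rules.
\begin{itemize}
\item A family which is $o(1)$ in $\Bc$ has jet $0$, and $\tilde V$ has jet $\eps$.
\item Products of regular families are regular, and their jets multiply. Indeed, by the Leibniz rule and Lemma~\ref{lem:algebra},
\[
\delta^3A^{p+2}(gg')=g\,\delta^3A^{p+2}g'+g'\,\delta^3A^{p+2}g+O_{\ell^1}(\delta),
\]
and $g_\ell-g_0\to0$ for each fixed $\ell$. In the same way, multiplication by $\chi$ preserves jets.
\item For non-resonant $j$, the convolution $4\delta^{-2}\Dc_j^{-1}$ preserves regularity and maps the jet $G^0+\eps G'$ to $G^0/a_j(0)+\eps G'/a_j(s)$. By Lemma~\ref{lem:resolvent}, $4\delta^{-2}\Lc_j$ therefore acts on jets as $\mathcal E_j$.
\item The Leibniz rule gives $\delta^3A^{p+2}\phi_1=-\phi_1\delta^3A^{p+1}V+O_{\ell^1}(\delta)$, so $\phi_1$ is regular. Taking jets in $\frac{\delta^2}4A\phi_1=\frac{\delta^2}4E_1\phi_1-\tilde V\phi_1$ shows that its jet is a positive multiple of $1-\eps/s$. Likewise, the jet of $\sigma\phi_2$ is a positive multiple of $1+\eps/s$.
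\end{itemize}

Now consider the monomials which do not contain $z_2$ and have degree at most $l$ in $\bar z_1$. In $\Psi$ they are $z_1^{ri+1}\bar z_1^k\bar z_2^{\,j(\alpha)}$. In $\bar\Psi$ they are $z_1^{ri}\bar z_1^k\bar z_2^{\,j(\alpha)+1}$, and these come from the harmonic $j(\alpha)+1$ of $\Psi$. Their coefficients satisfy a closed recursion. Since $l<r$, the series $\nu_1,\nu_2$ do not enter it. The constant term of $\tilde\tau_j-\tau_j$ only causes a relative error $O(\delta)$, because $\|\Lc_j\|\lesssim\delta$.

Remove the factors $\sigma^j$ and divide the coefficients of index $(i,k)$ by $(\lambda\delta^2/4)^i$. By induction on $i<m$ they are regular. Their jets are $P_\alpha$ and $Q_\alpha$, up to the positive constants coming from $c_k\phi_k(0)$, which are the same for all terms contributing to a given monomial. At $\alpha=(m,l)$ we apply $\Gamma_{-d}$, and Lemma~\ref{lem:resolvent} gives a non-zero constant times $h^{m-1}\hat{\tilde V}(\kappa)(\Cc_d+o(1))$.
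\end{proof}

\begin{lemma}\label{lem:nonzero}
In each of the cases of Definition~\ref{def:adm}, the rational function $\Cc_d$ is not identically zero.
\end{lemma}
\begin{proof}
We treat $\zeta$ as a free variable and find the leading term of $\Cc_d$ as $\zeta\to0$. We say that a quantity has order at most $q$ if it is $O(\zeta^{-q})$. By \eqref{eq:tj}, \eqref{eq:aj} and \eqref{eq:ajs}, the denominators in \eqref{eq:recursion} are equivalent to the following values, where $j=j(\alpha)$:
\[
\begin{array}{c|cc}
&j\text{ even}&j\text{ odd}\\\hline
a_{-j}(0)&-1&-2\\
a_{j+1}(0)&2\zeta&1
\end{array}
\qquad\qquad
\begin{array}{c|cc}
&j\equiv d&j\not\equiv d\\\hline
a_{-j}(s)&2\zeta^{j}&-3\\
a_{j+1}(s)&-1&2
\end{array}
\]
Also $s\to-1$ for even $d$ and $s\to2$ for odd $d$.

\emph{An upper bound for the order.} Give $\alpha=(i,k)$ the weight $\rho=i+k$ if $r$ is odd, and $\rho=2i$ if $r$ is even. The weight is additive, and it is even whenever $j(\alpha)$ is even. By induction, for $i\geq1$, $P_\alpha^0$ has order at most $\lfloor(\rho-1)/2\rfloor$ and $Q_\alpha^0$ has order at most $\lfloor\rho/2\rfloor$.

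The recursion is linear in the primed quantities. Expanding it, we write $\Cc_d$ as a finite sum over paths. A path starts at $\alpha_0=(m,l)$ and descends through quantities $P'_\alpha$ or $Q'_\alpha$ with decreasing $i$. Each step contributes unprimed factors and one denominator $a_\bullet(s)$. The path ends with an initial value or with a term $G^0/a_\bullet(0)$. Call $\alpha$ \emph{marked} if $i\geq1$, $j(\alpha)\equiv d\pmod2$ and the path goes through $P'_\alpha$. These are the only places where $a_\bullet(s)$ is small.

Let $\alpha_1,\dots,\alpha_q$ be the marked indices, in order. The weights $\rho_0>\rho_1>\dots>\rho_q$ have the same parity. The unprimed factors between $\alpha_{a-1}$ and $\alpha_a$ have total weight less than $\rho_{a-1}-\rho_a$, hence order at most $(\rho_{a-1}-\rho_a)/2-1$. Those after $\alpha_q$ have order at most $\lfloor(\rho_q-1)/2\rfloor$. The path therefore has order at most
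\begin{equation}\label{eq:order}
q^*+\sum_{a=1}^q\big(j(\alpha_a)-1\big),\qquad q^*=\Big\lfloor\frac{\rho_0-1}2\Big\rfloor .
\end{equation}

\emph{The optimal marking.} The possible marked weights are $\rho_0-2a$, $1\leq a\leq q^*$. At a given weight, $j(\alpha)$ decreases with $k$. We claim that \eqref{eq:order} is maximal only for the marking $\alpha_1^*,\dots,\alpha_{q^*}^*$ defined below, with one exception.

For even $r$, marked indices have odd $k$, and $\alpha_a^*=(m-a,1)$. The claim is clear, since $j(\alpha_a^*)\geq3$.

For odd $r$, let $\alpha_a^*=(m-a,l-a)$ for $a\leq l$ and $\alpha_a^*=(m+l-2a,0)$ for $a\geq l$. For $a\geq l$ this is the best index of its weight. Suppose that all the weights $\rho_0-2a$ with $1\leq a<l$ are marked. Then $i\leq m-a$ at the $a$th of them, and $\alpha_a^*$ is again the best choice. Suppose instead that one of these weights is omitted. Then \eqref{eq:order} loses at least $r(m-l)$, and it gains at most $(r+1)l(l-1)/2<r^3/2$ at the others. The condition $\mu\leq r^{-3}$ gives $m\geq r^2$, so this is a net loss. Finally $j(\alpha_a^*)>1$, except when $r=1$ and $\alpha_a^*=(1,0)$. In that case, which occurs for odd $d$, the index $(1,0)$ may be marked or not.

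\emph{The leading coefficient.} The sum of the paths with the optimal marking is a product. It contains the factors $1/a_{-j}(s)\sim\frac12\zeta^{-j}$ with $j=j(\alpha_a^*)$, one factor for each step from $\alpha_{a-1}^*$ to $\alpha_a^*$ (where $\alpha_0^*=\alpha_0$), and the numerator $S_\alpha=a_{-j(\alpha)}(s)P'_\alpha$ at the last index. If $q^*=0$ the product is just this numerator, $S_{\alpha_0}=\Cc_d$.

A step by $(1,k)$ has the factor $(r+1)\binom rk\neq0$. A step by $(2,0)$ occurs only for odd $r$, when $P^0_{(1,0)}\to-\frac12$ and $Q^0_{(1,0)}\to1$. It is either direct, or passes through $P'$ or $Q'$ at the intermediate index. Its factor tends to
\[
r(r+1)\Big(1-\frac12\Big)-\frac{(r+1)^2}3+\frac{r^2}2=\frac{4r^2-r-2}6\neq0 .
\]
It remains to evaluate the last numerator.
\begin{itemize}
\item If $r$ is even, $S_{(1,1)}=-3r/s+P^0_{(1,1)}\to-\frac{3r}2-\frac r2=-2r$.
\item If $r$ and $d$ are odd, $S_{(1,0)}=-1/s+P^0_{(1,0)}\to-1$.
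\item If $r$ is odd and $d$ is even, then $P'_{(1,0)}\to-\frac16$, $Q'_{(1,0)}\to0$ and $P^0_{(2,0)}\to\frac{1-r}2$. Hence $S_{(2,0)}\to-\frac{r+1}6+2r+\frac{1-r}2=\frac{4r+1}3$.
\end{itemize}
In each case the product attains the maximum of \eqref{eq:order}, so it dominates all the other paths.

In the exceptional case $r=1$, $d$ odd, we stop the product at $(3,0)$ and compute $S_{(3,0)}$ to order $\zeta^{-1}$. We have $P'_{(1,0)}\sim-\frac1{2\zeta}$ and $Q^0_{(2,0)}\sim\frac3{4\zeta}$. The first enters $S_{(3,0)}$ through a step by $(2,0)$, with factor $\frac16$. The second enters through $Q'_{(2,0)}$, through $2P'_{(0,0)}Q^0_{(2,0)}$ and through $P^0_{(3,0)}$, with factors $\frac12$, $-1$ and $-\frac12$. So $S_{(3,0)}\sim-\frac1{12\zeta}-\frac3{4\zeta}=-\frac5{6\zeta}$, and the maximum is attained here too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FGR}]
A non-zero rational function with rational coefficients does not vanish at the transcendental number $\zeta$. The claim follows from Lemmas~\ref{lem:asymptotics} and \ref{lem:nonzero}.
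\end{proof}

\section{Energy growth for the midpoint rule}\label{sec:growth}

\subsection{Construction of a modified action}
We now look for a quantity close to $|z_2|^2$ which increases along the numerical solution. Let $\epsilon>0$ be small and put
\[
\sg(z)=|\gamma_{-d}(z)|,\qquad\Zc=\{\epsilon/4\leq|z_1|\leq4\epsilon,\ 0<|z_2|\leq\delta^{3/4}\}.
\]
Constants $C_\epsilon$ may depend on $\epsilon$, and $\delta$ is taken small after $\epsilon$ has been fixed. By Proposition~\ref{prop:profile}(a), $\gamma_{-d}$ is $z_1^{d+1}\bar z_2^{\,d}$ times a series in $|z_1|^2,|z_2|^2$ with no term of degree less than $l$. Every other resonant $j$ satisfies $|j|>d$. Propositions~\ref{prop:profile} and \ref{prop:FGR} and the choice of $J$ therefore give, on $\Zc$,
\begin{equation}\label{eq:g}
\begin{gathered}
\sg\asymp\epsilon^{d+1+2l}h^{m+p}|z_2|^d,\qquad|\gamma_j|\leq C_\epsilon|z_2|\sg\quad(j\neq-d),\qquad|z_2||\dd\gamma_j|\leq C_\epsilon\sg,\\
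|\Rc^\flat|+|\dd\Rc^\flat|\leq h\sg^2e^{-c_0|x|}.
\end{gathered}
\end{equation}
A subscript $\theta$ denotes the derivative along the rotation $z_2\mapsto e^{i\theta}z_2$, which commutes with $\Tc$. Thus $\Phi_\theta=\sum ij\Phi_j$. We have
\begin{equation}\label{eq:Phitheta}
|\Phi_\theta-iz_2\phi_2|\lesssim\epsilon^{2r}|z_2|e^{-c_0|x|},\qquad\Ac(z):=\sum_jj\|\Phi_j(z)\|^2=|z_2|^2(1+O(\epsilon^{2r})).
\end{equation}

Let $\Omega(Z,W)=2\Im\langle Z,W\rangle$. The real-linear operator $L_z=L+f'(\Psi(\tilde z))$ is symmetric for $(\cdot,\cdot)$. Write $Z^\circ=\frac12(Z+Z^+)$ and $W^\circ=\frac12(W+W^+)$, and suppose that
\[
Z^+-Z=ih(L_zZ^\circ+F),\qquad W^+-W=ih(L_zW^\circ+G).
\]
Then the discrete product rule gives
\begin{equation}\label{eq:symplectic}
\Omega(Z^+,W^+)-\Omega(Z,W)=2h\big[(F,W^\circ)-(Z^\circ,G)\big].
\end{equation}
By \eqref{eq:profile}, this applies to $Z=\Phi_\theta(z)$ and $Z^+=\Phi_\theta(\Tc z)$, with $Z^\circ=\Psi_\theta(\tilde z)$ and $F=-\Rc_\theta(\tilde z)$.

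\begin{lemma}\label{lem:action}
On $\Zc$ we have $|\Omega(\Phi_\theta,\dd\Phi)-\dd\Ac|\leq C_\epsilon h\sg$. There is also a real function $B$ on $\Zc$ such that
\[
B(\Tc z)-B(z)=2h\Big(\Psi_\theta,\sum_j\gamma_j\Pi\be\Big)(\tilde z),\qquad|B|+|z_2||\dd B|\leq C_\epsilon h|z_2|\sg .
\]
\end{lemma}
\begin{proof}
Let $\varpi$ be the one-form $\Omega(\Phi_\theta,\dd\Phi)$. Apply \eqref{eq:symplectic} with $W$ and $W^+$ the derivatives of $\Phi$ and $\Phi\circ\Tc$ in an arbitrary direction. Since $|\Psi_\theta|\lesssim|z_2|e^{-c_0|x|}$, \eqref{eq:g} gives $|\Tc^*\varpi-\varpi|\leq C_\epsilon h\sg$.

Decompose $\varpi=\sum_{|q|\leq2J}\varpi_q$ into Fourier components under the rotation of $z_2$. The pull-back $\Tc^*$ preserves this decomposition, and $\sg$ is invariant under the rotation. So $|\Tc^*\varpi_q-\varpi_q|\leq C_\epsilon h\sg$ for each $q$. The form $\varpi$ is invariant under $z\mapsto e^{ia}z$, and $\dd\Theta_k=O(h)$, so $\Tc^*\varpi_q=\zeta^q\varpi_q+O(h|\varpi_q|)$. As $\zeta^q\neq1$, we get $|\varpi_q|\leq C_\epsilon h\sg$ for $q\neq0$. Finally $\varpi_0=\sum_j2j(\Phi_j,\dd\Phi_j)=\dd\Ac$.

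Let $G=\sum_qG_q$ be the Fourier decomposition of $2(\Psi_\theta,\sum_j\gamma_j\Pi\be)(\tilde z)$. By Proposition~\ref{prop:profile}(a), $\langle\Psi_j,\gamma_j\Pi\be\rangle$ is real, so $G_0=0$. We take $B=h\sum_{q\neq0}G_q/(e^{iq(\Theta_2-\Theta_1)}-1)$. The bounds follow from \eqref{eq:g}.
\end{proof}

\subsection{Final estimates and energy growth}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), let $\mu$ be admissible, and let $d,m$ be given by \eqref{eq:dml}. There are $\epsilon_0,C_0>0$ such that for every $\epsilon\in(0,\epsilon_0]$ there are $c,C,\delta_0>0$ with the following property. Let $\delta\leq\delta_0$, $h=\mu\delta^2$ and $0<b\leq\epsilon\delta$, and set
\[
T=h^{-2m-2p-1/2}\,b^{-2(d-1)} .
\]
Let $u^n$ be the solution of the midpoint rule \eqref{eq:midpoint} with $u^0=\Phi(\epsilon,b)$. Then:
\begin{enumerate}
\item[(i)] $u^0$ is at $L^2$ distance at most $C_0b$ from the numerical ground state $\Phi(\epsilon,0)$, and $\|u^n\|_{H^1}\leq C_0\epsilon$ for $nh\leq cT$.
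\item[(ii)] There is $N$ with $cT\leq Nh\leq CT$ such that $\|u^n\|_{L^\infty}\leq\frac12$ for $n\leq N$ and
\[
\|u^N\|_{H^1}^2\geq c\,h^{-1/5},\qquad H(u^N)\geq c\,h^{-1/5}.
\]
\item[(iii)] The bounds on $u^n$ in (i) and (ii) also hold for the scheme with Dirichlet conditions at $\pm(K+1)\delta$ and the restriction of $u^0$ as initial value, whenever $K\geq C\delta^{-3}T$.
\end{enumerate}
\end{theorem}

The choice $b=\epsilon\delta$ gives \eqref{eq:intro}. If $b$ is a higher power of $h$, the initial perturbation is small in correspondingly high discrete Sobolev norms, and $T$ is still a power of $1/h$.

\begin{proof}
\emph{Step 1: decomposition.} The map $z\mapsto(\langle\Phi(z),\phi_1\rangle,\langle\Phi(z),\phi_2\rangle)$ is $z+O(|z|^{2r+1})$ and is $C^1$ close to the identity near $0$. Since $\|u^n\|=\|u^0\|\leq2\epsilon$, we can write for all $n$
\[
u^n=\Phi(z^n)+\eta^n,\qquad\eta^n=\Pi\eta^n,\qquad|z^n|\lesssim\epsilon,
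\]
with $z^0=(\epsilon,b)$ and $\eta^0=0$. Put
\[
w^n=\frac{\eta^n+\eta^{n+1}}2,\qquad\xi^n=\frac{z^{n+1}-\Tc z^n}h,\qquad\Xi^n=\frac{\Phi(z^{n+1})-\Phi(\Tc z^n)}h .
\]
Then $\Xi=\xi_1\phi_1+\xi_2\phi_2+O(\epsilon^{2r}|\xi|e^{-c_0|x|})$. From now on $\Psi$, $\Rc$ and $\gamma_j$ are evaluated at $\tilde z^n$, and $\sg_n=\sg(z^n)$. We have $v^n=\Psi+w^n+\frac h2\Xi^n$. Subtracting \eqref{eq:profile} from \eqref{eq:midpoint} gives
\begin{equation}\label{eq:eta}
\frac{\eta^{n+1}-\eta^n}h=iLw^n+i\Rc+i\Nc^n-\Big(1-\frac{ih}2L\Big)\Xi^n,\qquad\Nc^n=f(v^n)-f(\Psi).
\end{equation}

\emph{Step 2: the induction.} Define the non-decreasing sequence
\[
b_N^2=b^2+\delta h\sum_{n<N}\sg_n^2,\qquad\text{so that}\qquad\|\sg\|_{\ell^2}\leq\delta^{-1/2}b_N .
\]
For a constant $C_1\geq1$, to be chosen independently of $\epsilon$ and $\delta$, consider the statement
\[
(I_N)\qquad\left\{
\begin{aligned}
&\tfrac\epsilon2\leq|z_1^n|\leq2\epsilon,\quad\tfrac12b_n\leq|z_2^n|\leq C_1b_n,\quad\|\eta^n\|\leq C_1b_n\qquad(0\leq n\leq N),\\
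&h\textstyle\sum_{n<N}\|w^n\|_{L^\infty}^6\leq\delta^{3/5}.
\end{aligned}\right.
\]
It holds for $N=0$. We assume $(I_{N-1})$ and $b_{N-1}\leq\delta^{4/5}$, and we prove $(I_N)$ in Steps 3 and 4. Time norms are taken over $n<N$. Constants $C_*$ may depend on $\epsilon$ and $C_1$, whereas those hidden in $\lesssim$ and $O(\cdot)$ do not. By \eqref{eq:g}, $\sg_n\leq b_n$ and $b_N\leq2b_{N-1}$.

Since $f$ is Lipschitz, $\|\Nc^n\|\lesssim\|w^n\|+h|\xi^n|$. Applying $1-\Pi$ and $\Pi$ to \eqref{eq:eta}, we find for $n<N$
\[
|\xi^n|\lesssim\|w^n\|+\|\Rc\|,\qquad\|\eta^{n+1}\|\leq\|\eta^n\|+O(h)(\|w^n\|+\|\Rc\|).
\]
As $\|\Rc\|\leq|z_2^n|$, it follows that
\begin{equation}\label{eq:crude}
|\xi^n|+\|w^n\|\leq C_*|z_2^n|,\qquad\|w^n\|_{L^\infty}\leq C_*\delta^{3/10}\leq\epsilon,\qquad\|w\|_{\ell^6L^\infty}^6\leq2\delta^{3/5}.
\end{equation}
In particular the segment from $\Tc z^n$ to $z^{n+1}$ has length at most $C_*h|z_2^n|$. It lies in $\Zc$, and $\sg\asymp\sg_n$ on it.

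\emph{Step 3: the radiation.} By \eqref{eq:crude}, pointwise,
\[
|\Nc^n-f(w^n)|\lesssim\epsilon^{2r}e^{-c_0|x|}(|w^n|+h|\xi^n|),\qquad|f(w^n)|\lesssim\epsilon^{2r}|w^n| .
\]
Applying $1-\Pi$ to \eqref{eq:eta} again, we get
\begin{equation}\label{eq:xi}
|\xi^n|\lesssim\epsilon^{2r}\|w^n\|_Y+h\sg_n .
\end{equation}
Applying $\Pi$, we get
\begin{equation}\label{eq:etac}
\frac{\eta^{n+1}-\eta^n}h=iLw^n+i\Pi\Big(\sum_j\gamma_j^n\be+F_1^n+F_2^n\Big),\qquad\|\langle x\rangle^2F_1^n\|\lesssim\epsilon^{2r}\|w^n\|_Y+h\sg_n .
\end{equation}
Here $F_2=f(w)$ if $\chi\equiv1$. If $\chi$ has compact support, $f(w)$ is included in $F_1$ and $F_2=0$. In the first case $r\geq3$, so in both cases
\[
\|F_2\|_{\ell^1L^2}\leq\|w\|_{\ell^6L^\infty}^6\max_n\|w^n\|\leq C_*\delta^{3/5}b_N .
\]

We have $\gamma_j\circ\Tc=e^{i\vartheta_j}\gamma_j$ with $\vartheta_j=j\omega+O(h)$. So \eqref{eq:g} and \eqref{eq:crude} give $|\gamma_j^{n+1}-\zeta^j\gamma_j^n|\leq C_*h\sg_n$. The two end points contribute $O(h^{1/2}b_N)$ to the norm in \eqref{eq:mono}. We apply \eqref{eq:mono} to each $\gamma_j\be$ and \eqref{eq:smoothing} to $F_1,F_2$. This gives
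\[
\Big\|w-\sum_j\gamma_j\Gc(j\omega)\Big\|_{\ell^2Y}\lesssim\epsilon^{2r}\|w\|_{\ell^2Y}+C_*\delta^{3/5}b_N .
\]
Since $\|\Gc(j\omega)\|_Y\lesssim\delta$, we conclude for small $\epsilon$, and then small $\delta$, that
\begin{equation}\label{eq:w}
\|w\|_{\ell^2Y}\lesssim\delta^{1/2}b_N,\qquad\Big\|w-\sum_j\gamma_j\Gc(j\omega)\Big\|_{\ell^2Y}\lesssim\epsilon^{2r}\delta^{1/2}b_N .
\end{equation}

Three of the bounds in $(I_N)$ now follow. First, \eqref{eq:smoothing} applied to the whole source in \eqref{eq:etac} gives
\[
\|w\|_{\ell^6L^\infty}^6\lesssim\delta^{-1}|\log\delta|^3(\delta^{-1/2}b_N)^6\lesssim\delta^{4/5}|\log\delta|^3,
\]
which is less than $\delta^{3/5}$. Second, pair \eqref{eq:etac} with $w^n$ and use $(if(w),w)=0$:
\begin{equation}\label{eq:mass}
\|\eta^N\|^2\lesssim(\|\sg\|_{\ell^2}+\|w\|_{\ell^2Y})\|w\|_{\ell^2Y}\lesssim b_N^2 .
\end{equation}
Third, $\|u^N\|=\|u^0\|$ then gives $|z_1^N|=\epsilon(1+O(\epsilon^{2r}))$.

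\emph{Step 4: growth of the action.} Define the modified action
\[
\Jc^n=\Ac(z^n)+\Omega(\Phi_\theta(z^n),\eta^n)+B(z^n).
\]
Since $\eta^n\perp\phi_2$, \eqref{eq:Phitheta} and Lemma~\ref{lem:action} give
\begin{equation}\label{eq:J}
\Jc^n=|z_2^n|^2+O(\epsilon^{2r})\big(|z_2^n|^2+\|\eta^n\|^2\big).
\end{equation}
We apply \eqref{eq:symplectic} with $Z=\Phi_\theta(z^n)$, $W=\eta^n$ and $W^+=\eta^{n+1}+h\Xi^n$. Then $W^\circ=w^n+\frac h2\Xi^n$. By \eqref{eq:eta}, $G=\Rc+\Nc_2$, where $\Nc_2=\Nc^n-f'(\Psi)W^\circ=O(|W^\circ|^2)$. Since $\Ac\circ\Tc=\Ac$, we obtain
\begin{align*}
\Jc^{n+1}-\Jc^n={}&-2h(\Rc_\theta,w^n)-h^2(\Rc_\theta,\Xi^n)-2h(\Psi_\theta,\Nc_2)\\
&+\big[\Ac(z^{n+1})-\Ac(\Tc z^n)-h\Omega(\Phi_\theta(\Tc z^n),\Xi^n)\big]\\
&+\big[B(z^{n+1})-B(z^n)-2h(\Psi_\theta,\Rc)\big]\\
&+\Omega\big(\Phi_\theta(z^{n+1})-\Phi_\theta(\Tc z^n),\eta^{n+1}\big).
\end{align*}
The second and third terms are $O(h^2\sg_n|\xi^n|)$ and $O(h\|w^n\|_Y^2+h|\xi^n|^2)$. By Lemma~\ref{lem:action}, Taylor's formula and \eqref{eq:g}, the two brackets are at most $C_*h^2(\sg_n+|\xi^n|)^2$. The last term is $O(h|\xi^n|\|\langle x\rangle^{-2}\eta^{n+1}\|)$. Writing $\eta^{n+1}=w^n+\frac12(\eta^{n+1}-\eta^n)$ and using \eqref{eq:etac}, we see that $\|\langle x\rangle^{-2}\eta^{n+1}\|\lesssim\|w^n\|_Y+\delta\sg_n$. Together with \eqref{eq:xi}, this gives
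\[
\Big|\Jc^{n+1}-\Jc^n+2h\Re\Big(\sum_jij\gamma_j^n\,\overline{w_0^n}\Big)\Big|\leq C_*h\big(\|w^n\|_Y+\delta\sg_n\big)^2 .
\]
By \eqref{eq:w}, the right-hand sides sum to at most $C_*\delta b_N^2$.

In the main term we replace $w_0^n$ by $\sum_j\gamma_j^n\Gc(j\omega)_0$. By \eqref{eq:w}, the total error is $O(\epsilon^{2r}b_N^2)$. By \eqref{eq:g}, the products involving some $j\neq-d$ contribute at most $C_*\delta^{3/4}b_N^2$. The remaining product is
\[
2hd\,\sg_n^2\Im\Gc(-d\omega)_0=(c_*+O(\delta))\,\delta h\,\sg_n^2,\qquad c_*=\frac d{\sin\kappa_*}\geq1,
\]
by Lemma~\ref{lem:spectrum}(iii). Summing over $n$ and using \eqref{eq:J} and \eqref{eq:mass}, we arrive at
\[
|z_2^N|^2=b^2+c_*(b_N^2-b^2)+O(\epsilon^{2r})\big(b_N^2+|z_2^N|^2\big).
\]
For small $\epsilon$ this gives $\frac12b_N\leq|z_2^N|\leq2\sqrt{c_*}\,b_N$. Choosing $C_1$ larger than $2\sqrt{c_*}$ and than the square root of the constant in \eqref{eq:mass} completes the proof of $(I_N)$.

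\emph{Step 5: conclusion for $K=\infty$.} As long as $b_n\leq\delta^{4/5}$, \eqref{eq:g} and $(I_n)$ give
\[
b_{n+1}^2-b_n^2\asymp\delta h^{1+2m+2p}b_n^{2d},
\]
with constants depending on $\epsilon$. The right-hand side is $o(b_n^2)$. So $b_n^{-2(d-1)}$ decreases at each step by an amount comparable to $\delta h^{1+2m+2p}$. Hence there is a first $N$ with $b_N>\delta^{4/5}$. It satisfies $cT\leq Nh\leq CT$, and $b_n\leq2b$ for $nh\leq cT$.

For $n\leq N$ let $g^n=u^n-\Phi(z_1^n,0)$. Then $\|g^n\|\lesssim b_n$, and $\Phi(z_1^n,0)$ is $O(\epsilon)$ in $H^1$ and in $L^\infty$. This gives $\|u^n\|_{H^1}\lesssim\epsilon+b_n/\delta$ and $\|u^n\|_{L^\infty}\lesssim\epsilon$, which proves (i) and the $L^\infty$ bound. Moreover $\langle g^N,\phi_2\rangle=z_2^N(1+O(\epsilon^{2r}))$, so
\[
\|g^N\|_{H^1}^2\gtrsim\langle(L-E_1)g^N,g^N\rangle\geq E_2|\langle g^N,\phi_2\rangle|^2\gtrsim\delta^{-2+8/5}\asymp h^{-1/5}.
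\]
Since $H(u^N)=\|u^N\|_{H^1}^2+O(1)$, this proves (ii).

\emph{Step 6: finite $K$.} Let $W_\ell=\exp(\frac{c_0}2\min(|x_\ell|,K\delta))$. Then $\|Wu^0\|\lesssim1$, and \eqref{eq:midpoint} gives
\[
\|Wu^{n+1}\|^2-\|Wu^n\|^2=2h(iAv^n,W^2v^n)\lesssim h\delta^{-1}\|Wv^n\|^2 .
\]
For $n\leq N$, the part of $u^n$ on $|\ell|\geq K$ therefore has norm at most $\exp(C'T/\delta-c_0K\delta/2)$. For $K\geq C\delta^{-3}T$ this is at most $\exp(-c'T/\delta^2)$. The restriction of $u^n$ to $|\ell|\leq K$ solves the Dirichlet scheme up to a residual which is $\delta^{-2}$ times this quantity. Since $f$ is Lipschitz, errors are amplified by at most $e^{C'T}$. So for $n\leq N$ the two solutions differ by at most $e^{-1/\delta}$ in $L^2$, and (iii) follows after adjusting the constants.
\end{proof}

\section{Application to smooth potentials}\label{sec:smooth}

The exponent in Theorem~\ref{thm:main} grows with the regularity $p$ of the potential. One might hope that exponentially long conservation returns when $V$ is smooth. The next result shows that it does not, and that even a time scale such as $h^{-\log\log(1/h)}$ is too long.

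Let $\mathcal V$ be the set of real, even $C^\infty$ potentials supported in $[-1,1]$ which satisfy (H3). It is non-empty by Remark~\ref{rem:example}. Condition (H3) is stable under small uniform perturbations supported in $[-1,1]$, because the Jost functions depend continuously on $V$. So $\mathcal V$ is open in the $C^\infty$ topology.

\begin{theorem}\label{thm:smooth}
Assume (H1) and let $\mu$ be admissible. Let $\mathsf T$ be any positive function such that $h^q\mathsf T(h)\to\infty$ as $h\to0$, for every $q$. For all $V$ in a dense $G_\delta$ subset of $\mathcal V$ there are mesh widths $\delta_k\to0$, finite $K_k$, and solutions $u_{(k)}^n$ of the midpoint rule with $h_k=\mu\delta_k^2$, such that
\[
\|u_{(k)}^0\|_{H^1}\to0,\qquad\max_{nh_k\leq\mathsf T(h_k)}H(u_{(k)}^n)\to\infty .
\]
\end{theorem}
\begin{proof}
Let $\mathcal U_k$ be the set of $V\in\mathcal V$ for which there are $\delta<1/k$, a finite $K$, an integer $N<\mathsf T(h)/h$ and a numerical solution with
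\[
\|u^0\|_{H^1}<1/k,\qquad\max_{n\leq N}\|u^n\|_{L^\infty}<1,\qquad H(u^N)>k .
\]
For fixed $\delta,K,N,u^0$, these strict inequalities involve continuous functions of finitely many values of $V$. So $\mathcal U_k$ is open.

To see that it is dense, take $V_0\in\mathcal V$ and $p\geq1$. Let $\chi_0\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. For small $a\neq0$, the potential $V_0+a|x|^{2p-1}\chi_0$ satisfies (H2) and (H3), and it is close to $V_0$ in $C^{2p-2}$. Apply Theorem~\ref{thm:main} to it with $C_0\epsilon<1/k$ and $b=\epsilon\delta$. Since $T$ is a fixed power of $1/h$, the inequalities above hold for some small $\delta$. They still hold after mollifying $a|x|^{2p-1}\chi_0$ at a sufficiently small scale. This gives an element of $\mathcal U_k$ which is arbitrarily close to $V_0$ in $C^{2p-2}$, and $p$ was arbitrary. By Baire's theorem, $\bigcap_k\mathcal U_k$ is a dense $G_\delta$ subset of $\mathcal V$.
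\end{proof}

\end{document}
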